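\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{restated}{Theorem 1.7}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[]{Hamiltonicity in locally finite planar graphs: two cases of Bruhn's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruhn conjectured that every locally finite $4$-connected planar graph has a Hamilton circle. Bruhn and Yu proved this for graphs that are $6$-connected and have finitely many ends. We show that either assumption suffices on its own.

Our first result is that every locally finite $6$-connected planar graph has a Hamilton circle. The second is that the conjecture holds for all graphs with countably many ends.

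Both follow from one theorem, which asks only for a local condition at all but countably many ends. The full conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

A locally finite connected graph $G$ becomes a compact space $|G|$, its Freudenthal compactification, when we add its ends to its $1$-complex \cite{Dbook,Dsurvey}. Diestel and K\"uhn \cite{DK} proposed the \emph{circles} of this space, the homeomorphic copies of $S^1$, as infinite cycles. A \emph{Hamilton circle} is a circle through all vertices, and $G$ is \emph{Hamiltonian} if it has one. Several classical Hamiltonicity theorems hold in this setting. Examples are Fleischner's theorem \cite{Geo}, the theorem of Oberly and Sumner \cite{HLP}, and results on squares and outerplanar graphs due to Heuer \cite{Heuer}, who gives further references.

The subject started from the question whether the following theorem extends.

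\begin{theorem}\cite{Tutte}
Every finite $4$-connected planar graph has a Hamilton cycle.
\end{theorem}

\begin{conjecture}[Bruhn, see \cite{Dsurvey}]\label{conj}
Every locally finite $4$-connected planar graph is Hamiltonian.
\end{conjecture}

Two partial results have been published. A cycle of a plane graph is \emph{dividing} if there are infinitely many vertices on each of its sides.

\begin{theorem}\cite{BY}\label{BY}
Every locally finite $6$-connected planar graph with finitely many ends is Hamiltonian.
\end{theorem}

\begin{theorem}\cite{CWY}\label{CWY}
Every locally finite $4$-connected plane graph without dividing cycles is Hamiltonian.
\end{theorem}

Both restrict the way the ends lie in the plane. To our knowledge, no connectivity, however large, was known to force a Hamilton circle in every locally finite planar graph. We prove that each assumption of Theorem~\ref{BY} can be dropped if the other is kept, and that the assumption on the ends can be weakened as well.

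\begin{theorem}\label{six}
Every locally finite $6$-connected planar graph is Hamiltonian.
\end{theorem}

\begin{theorem}\label{countable}
Every locally finite $4$-connected planar graph with at most countably many ends is Hamiltonian.
\end{theorem}

These have a common generalisation. If $G$ is locally finite, $3$-connected and planar, then $|G|$ embeds in the sphere in an essentially unique way \cite{RT}. A face is \emph{infinite} if it is incident with infinitely many vertices. Call an end \emph{tame} if it lives in a component $C$ of $G-S$, for some finite set $S$, that satisfies at least one of the following conditions.
\begin{enumerate}[(a)]
\item Only finitely many infinite faces are incident with vertices of $C$.
\item Every non-empty connected set $X\subseteq V(C)$ with at most five neighbours in $G$ is a single vertex of degree $5$.
\end{enumerate}

\begin{theorem}\label{main}
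A locally finite $4$-connected planar graph is Hamiltonian if all but countably many of its ends are tame.
\end{theorem}

Theorem~\ref{countable} is immediate from this. In an infinite $6$-connected graph, (b) holds whenever $|S|\ge6$, which gives Theorem~\ref{six}. Any two infinite faces are separated by a dividing cycle, so Theorem~\ref{CWY} is covered by~(a). We do not prove Conjecture~\ref{conj} in full, not even for all $5$-connected graphs.

The difficulty is to pass through each end only once. The usual constructions of Tutte paths \cite{Tutte,Thomassen,TY} first solve a smaller problem and then repair its solution, which gives little control in a limit. We work instead with systems of disjoint paths in a disc, and divide such a problem into finitely many independent problems of the same kind. It then remains to separate any two of the paths by a finite cut. The bound of three on the attachments of an uncovered part, and the device of an auxiliary vertex that keeps this bound at two along a face, come from the theory of Tutte paths. A decomposition into non-overlapping subproblems was used for finite graphs by Schmid and Schmidt \cite{SS}.

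Section~2 introduces the discs and recalls when the required paths exist. Section~3 describes how a disc is divided, and Section~4 shows that repeated division decides any given edge. In Section~5 we separate paths from each other. The Hamilton circle is constructed in Section~6.

\section{Preliminaries}

We follow \cite{Dbook} for notation. Paths and cycles are finite. The end space of a locally finite connected graph is compact and metrisable. We recognise Hamilton circles by a criterion of K\"undgen, Li and Thomassen.

\begin{lemma}[\cite{KLT}, see also \cite{Li}]\label{KLT}
Let $F$ be the edge set of a $2$-factor of an infinite locally finite connected graph. Suppose that $F$ meets every finite cut in a positive even number of edges, and that for any distinct $e,e'\in F$ some finite cut meets $F$ precisely in $\{e,e'\}$. Then the closure of $F$ is a Hamilton circle.
\end{lemma}

From now on $G$ is infinite, locally finite, $4$-connected and planar. We use the following standard drawing. Exhaust $V(G)$ by finite connected sets $S_n$ with $S_n\cup N(S_n)\subseteq S_{n+1}$. Contracting the components of $G-S_n$ gives finite planar multigraphs, which have compatible embeddings by K\"onig's infinity lemma. Undo the contractions one after another inside small discs. Then every component of $G-S_n$ lies in a closed disc, a \emph{hole of level $n$}, which meets the rest of the drawing only in initial segments of the edges leaving that component. Holes of the same level are disjoint, each hole of level $n+1$ lies inside one of level $n$, and their diameters tend to $0$. This drawing extends to an embedding of $|G|$.

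A \emph{disc drawing} consists of a closed disc $D$, a locally finite graph $H$ drawn in its interior, and finitely many \emph{stubs}. These are arcs that join vertices of $H$ to distinct points of $\partial D$ without crossing anything. We require the drawing to be finite apart from finitely many holes copied from $G$. Vertices with a stub are \emph{terminals}, and the others are \emph{inner}. The stubs divide $\partial D$ into \emph{gaps}.

The \emph{faces} are the components of the complement in $D$ of the closure of the drawing. A \emph{curve} is an arc in $D$ that avoids all holes of some level and meets the drawing only in vertices. Its \emph{length} is the number of these vertices. We write $\dist(a,b)$ for the least length of a curve between two faces, or gaps, $a$ and $b$.

Contracting the holes of a high level makes the picture finite, and we apply elementary facts on finite plane graphs in this way without comment. For instance, any two faces are separated by a finite subgraph of $H$ together with the stubs, because holes contain connected graphs.

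\begin{lemma}\label{finite}
Let $a,b$ be faces of a disc drawing and $n\in\mathbb N$.
\begin{enumerate}[\normalfont(i)]
\item Only finitely many vertices lie on $a$--$b$ curves of length at most $n$ that visit no face twice.
\item If $\dist(a,b)\ge n$, then this also holds in some finite subgraph of $H$ with the same stubs.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, and may assume that $n\ge1$ and $a\ne b$. Let $F$ be a finite subgraph that, with the stubs, separates $a$ from $b$. Every $a$--$b$ curve passes through a vertex $u$ of $F$, from a face $g$ to a face $g'$, and there are finitely many such triples. Induction for $(a,g)$ and $(g',b)$ gives~(i). For~(ii), add to $F$ all edges at its vertices. For every face $g$ at a vertex of $F$, add finite subgraphs witnessing the lower bounds $\min\{n-1,\dist(a,g)\}$ and $\min\{n-1,\dist(g,b)\}$.
\end{proof}

Now let the stubs be partitioned into pairs, called \emph{links}, no two of which cross on $\partial D$. A link is \emph{trivial} if its stubs are at the same vertex. A \emph{linkage} is a family of disjoint paths in $H$, one for each link, joining its terminals.

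Drawn as chords, the links divide $D$ into \emph{regions}. These are the vertices of a tree $T$ whose edges are the links. Every gap belongs to a region, and $d_T(a,b)$ denotes the number of links that separate the gaps $a$ and $b$. A gap bounded by the two stubs of one link is a \emph{corner}. The corners correspond to the leaves of $T$.

If a gap is not a corner, then its two stubs belong to different links, and one of these leads away in $T$ from any given region. Hence:
\begin{quote}
$(\ast)$ Every curve between two gaps can be prolonged along $\partial D$, through terminals, until it joins two corners, so that each added vertex increases $d_T$ of its ends by one.
\end{quote}
The prolongation does not change which edges lie on which side of the curve.

For finite graphs the next lemma is due to Robertson and Seymour \cite{RS}.

\begin{lemma}\label{criterion}
A linkage exists if and only if $\dist(a,b)\ge d_T(a,b)$ for any two corners $a,b$. In that case the inequality holds for all gaps.
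\end{lemma}

\begin{proof}
A linkage clearly implies the inequality for all gaps. Conversely, by $(\ast)$ the inequality for corners implies it for all gaps, and by Lemma~\ref{finite}(ii) we may assume that $H$ is finite.

Let $\ell$ be a corner. Its face contains no other gap, so the boundary of that face contains a path $Q$ joining the terminals of the link at $\ell$. No stub of another link is at a vertex of $Q$, as one of the two gaps beside it would violate the inequality with $\ell$. Delete $Q$ and its link. A curve between gaps $a,b$ that enters the newly formed face has length at least $(d_T(a,\ell)-1)+(d_T(b,\ell)-1)\ge d_T(a,b)$. So we can finish by induction.
\end{proof}

A \emph{triangle} is a disc drawing with links that has a linkage and at most three corners, and in which every component of $H$ contains a terminal. A curve between gaps $a,b$ is \emph{tight} if its length is $d_T(a,b)$. It then meets the path of each link separating $a$ from $b$ exactly once, in any linkage, and passes through no other vertex.

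\section{Dividing triangles}

Let $P$ be a triangle with graph $H$. A \emph{division} of $P$ consists of a finite set of vertices of $H$, the \emph{nodes}, and finitely many triangles, the \emph{parts}. The graphs of the parts arise from edge-disjoint subgraphs of $H$ by possibly splitting some nodes, and we require the following.
\begin{enumerate}[(D1)]
\item The terminals of the parts are precisely the copies of nodes occurring in them. Every other vertex of $H$ lies in exactly one part and has all its edges there.
\item The non-trivial links of the parts, viewed as edges between nodes, form disjoint paths covering all nodes. There is one such path for each link of $P$, and it joins the terminals of that link.
\end{enumerate}
Linkages of the parts thus combine to a linkage of $P$ through all nodes. Dividing a part gives another division of $P$.

Choose three points $\ell_1,\ell_2,\ell_3$ in gaps of $P$, the \emph{marks}, so that every corner contains one. Then $T$ is the union of three paths, the \emph{legs}, which run from a common region, the \emph{centre}, to the regions of the marks. Their lengths $k_1,k_2,k_3$ may be $0$. The \emph{first} link of a leg is the one at the centre. The boundary arc $\ell_i\ell_j$ carries one stub of each link of the legs $i$ and $j$. Exactly one of its gaps, the \emph{central} one, belongs to the centre. If $P$ has only two corners, we can make any region the centre.

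To \emph{cut} $P$ along a tight curve between two corners, give each of the two resulting discs a copy of every vertex on the curve, with a new stub leading to the new boundary. The links and the linkage are cut accordingly, so we obtain a division. One part has two corners, and the other has the same tree as $P$.

A triangle is \emph{prime} if every terminal is incident with an edge and no tight curve has edges on both sides. A \emph{leftover} is a prime triangle whose links are all trivial. An \emph{atom} consists of a single edge and one link joining its ends.

\begin{lemma}\label{prime}
Every triangle can be divided into prime triangles by cutting, and by discarding terminals without edges together with their links. Every prime triangle $P$ satisfies {\normalfont(i)}, and also {\normalfont(ii)} and {\normalfont(iii)} unless it is a leftover.
\begin{enumerate}[\normalfont(i)]
\item Its graph is connected, no tight curve passes through an inner vertex, and every trivial link bounds a corner. In particular, a leftover has at most three terminals.
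\item Any edge between two terminals joins the terminals of one link. Either $P$ is an atom, or deleting this edge leaves a triangle.
\item The face of any gap that is not a corner is incident with an inner vertex adjacent to a terminal.
\end{enumerate}
\end{lemma}

\begin{proof}
As long as some tight curve has edges on both sides, prolong it by $(\ast)$ and cut along it. All these curves are shortest curves between corners of the original triangle, so by Lemma~\ref{finite}(i) their vertices lie in a finite set $S$. Two edges with a common end outside $S$ are never separated, so the process stops. Now all edges of a part lie on one side of the link of any terminal without edges. Such links therefore form pendant subtrees of $T$, and discarding them leaves a prime triangle or nothing.

(i) If the graph were disconnected, a curve of length $0$ along the boundary of one component would have edges on both sides. At an inner vertex of a tight curve, a path of a linkage has an edge on each side. A trivial link that bounds no corner has terminals, and hence edges, on both sides, and some tight curve of length $1$ follows it.

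(ii) Suppose that an edge $pq$ joins terminals of different links. Running through $p$ and $q$, on either side of this edge, we obtain two tight curves of length $2$ that have only $pq$ between them. As $P$ is prime, it has no other edge and is a leftover.

Now let $pq$ join the terminals of one link, and suppose that $P-pq$ has no linkage. By Lemma~\ref{criterion} it has a curve that is too short, and we may assume that this crosses $pq$ once. Diverting it through $p$ or through $q$ gives two tight curves of $P$ with only $pq$ between them. So $P$ is an atom.

(iii) Follow the face of the gap $a$ along one of its stubs to a terminal $p$. By~(i) the face continues along an edge $pq$. Suppose that $q$ is a terminal, so that $p$ and $q$ are the terminals of one link. If the face continues along the stub of $q$, then it contains a second gap, and a curve of length $0$ from $a$ to that gap has edges on both sides. Otherwise it continues along another edge at $q$. This edge is separated from $pq$ by a tight curve from $a$ through $q$ to a gap beside the stub of $q$. Both cases contradict primeness.
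\end{proof}

We need one more operation. The \emph{inside} of an $\ell_1$--$\ell_2$ curve is its side containing the boundary arc $\ell_1\ell_2$. Vertices on the curve count as neither inside nor outside.

\begin{lemma}\label{push}
Let $P$ be a prime triangle with $k_3\ge1$, put $n=k_1+k_2$, and let $v$ be an inner vertex adjacent to a terminal. Let $\mathcal C$ be the set of $\ell_1$--$\ell_2$ curves of length $n+1$ that pass through an inner vertex and do not have $v$ outside.
\begin{enumerate}[\normalfont(i)]
\item Only finitely many vertices lie on curves in $\mathcal C$.
\item Suppose that the first link of leg $3$ is non-trivial and that $v$ is incident with the face of the central gap of $\ell_1\ell_2$. Then there is a curve $\gamma\in\mathcal C$, whose $(k_1+1)$-st vertex $t$ is inner, such that the following yields a division of $P$.

Cut the disc along $\gamma$, and give each copy of a vertex other than $t$ one new stub. In the inside part give $t$ a trivial link bounding a new corner, so that the legs have lengths $k_1,k_2,1$. In the outside part split $t$ into two vertices with one new stub each, so that the legs have lengths $k_1+1$, $k_2+1$, $k_3-1$.
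\end{enumerate}
\end{lemma}

\begin{proof}
An $\ell_1$--$\ell_2$ curve of length at most $n$ is tight and has the terminals of leg $3$ outside. Since $P$ is prime:
\begin{quote}
$(\dagger)$ No $\ell_1$--$\ell_2$ curve of length at most $n$ has an inner vertex on it or inside it.
\end{quote}

(i) By Lemma~\ref{finite}(i) it suffices to consider curves in $\mathcal C$ that visit some face twice. A shortcut through that face gives a curve of length $n$, which passes through terminals only. So the omitted loop passes through a single vertex, and this is inner. If it is not $v$, then the loop does not enclose $v$, because $v$ is adjacent to a terminal. Then $v$ lies inside the shortened curve, contrary to $(\dagger)$. Hence these curves use only $v$ and terminals.

(ii) Let $\mathcal C'$ consist of the curves in $\mathcal C$ whose $(k_1+1)$-st vertex is inner. Following the arc $\ell_1\ell_2$ through its terminals, with a detour to $v$ in the central face, gives such a curve. By~(i) we can choose $\gamma\in\mathcal C'$ so that the set of edges outside it is minimal.

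\begin{claim}
Every $\ell_1$--$\ell_2$ curve $\delta$ of length at most $n+1$ that never runs inside $\gamma$ belongs to $\mathcal C'$.
\end{claim}

The vertex $t$ lies on or inside $\delta$, so $\delta$ has length $n+1$ by $(\dagger)$. Suppose that its $(k_1+1)$-st vertex $u$ is a terminal. The gaps beside a stub of $u$ have distance at most $k_1+1$ from $\ell_1$ and at most $k_2+1$ from $\ell_2$. So the link of $u$ is the first link of a leg.

Suppose that this is leg $2$; leg $1$ is symmetric. If $u$ has a stub on $\ell_2\ell_3$, follow $\delta$ up to $u$ and then follow this arc to $\ell_2$. Otherwise its stub is on $\ell_1\ell_2$, so $\gamma$ passes through $u$ too. It does so after $t$, as $u$ cannot be among the first $k_1$ vertices of a curve from $\ell_1$. In this case follow $\delta$ up to $u$ and then $\gamma$. Either way we get a curve of length at most $n$ that never runs inside $\gamma$, contrary to $(\dagger)$.

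Now suppose that it is leg $3$, and by symmetry that the stub of $u$ is on $\ell_1\ell_3$. Follow $\delta$ from $\ell_2$ to $u$ and then this arc to $\ell_3$. The resulting curve is tight. It has $t$ on one side and the edges of the path of the link of $u$ on the other, which contradicts primeness. This proves the claim.

\medskip
Every vertex of $\gamma$ has an edge or a stub outside $\gamma$, since otherwise we could pull $\gamma$ off it and contradict $(\dagger)$. If $t$ had only one edge $tu$ outside, we could pull $\gamma$ across this edge, to pass through $u$ instead of $t$. By the claim this would contradict the choice of $\gamma$. So we can split $t$ in the outside part so that both copies have an edge.

It remains to check the condition of Lemma~\ref{criterion} between the marks of each part. All required inequalities are inherited from $P$, except for the following.

In the inside part we need distance at least $k_i+1$ from $\ell_i$ to the new corner, for $i=1,2$. A shorter curve ends through $t$. Continuing it along $\gamma$ would contradict $(\dagger)$.

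In the outside part we need $\dist(\ell_1,\ell_2)\ge n+2$. A shorter curve $\delta$ yields a curve in $P$ as in the claim. By the choice of $\gamma$, all edges of the part lie outside $\delta$. Each of the $n+2$ vertices with a new stub has that stub inside $\delta$ and an edge or an old stub outside. So $\delta$ passes through all of them, a contradiction.

Thus both parts are triangles. The links of legs $1$ and $2$ are subdivided at the vertices of $\gamma-t$, and the first link of leg $3$ is subdivided at $t$. This gives (D2).
\end{proof}

We say that the operation in (ii) \emph{pushes} the first link of leg $3$ towards $v$. In the outside part the centre has moved one step along leg $3$. The terminals of leg $3$ lie outside $\gamma$, since in a triangle no vertex has stubs of two different links. By Lemma~\ref{prime}(iii), in a prime triangle with three corners the first link of any leg can be pushed if it is non-trivial.

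\section{Settling edges}

A non-empty set $K$ of links of a triangle $P$ is \emph{active} if it forms a subtree of $T$ which, if there are three corners, contains the centre. The other links form paths in $T$ that lead from $K$ to corners. We call them \emph{tails}.

The \emph{reach} of a tail of length $k$ with corner $\ell$ is the set of vertices incident with a face at distance less than $k$ from $\ell$. These are the vertices that occur among the first $k$ vertices of some curve starting at $\ell$. A vertex is \emph{free} if it is joined to a terminal of $K$ by a path avoiding all reaches. If all links are active, then all vertices are free.

A \emph{$K$-division} is a division into prime parts obtained by repeating three operations:
\begin{itemize}
\item cutting and discarding as in Lemma~\ref{prime};
\item pushing a $K$-link;
\item deleting an edge between the terminals of a $K$-link as in Lemma~\ref{prime}(ii).
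\end{itemize}
Here the \emph{$K$-links} of a part are those descending from $K$, together with the trivial links created by pushes. If there are any, they form an active set. Each tail of the part then descends from a tail of $P$, possibly shortened at its outer end by discards.

\begin{lemma}\label{reach}
\begin{enumerate}[\normalfont(i)]
\item For any linkage, the reach of a tail lies on or behind the paths of that tail, as seen from $K$. Hence a connected set of vertices is free if it meets the path of a $K$-link and no path of a tail.
\item In a $K$-division, every terminal of a link descending from a tail lies in the reach of that tail in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
A curve from the corner of a tail must meet all its $k$ paths before it gets beyond them. This gives~(i).

For (ii), follow the boundary of the part from the corner of the tail to the terminal. Reinserting the discarded terminals of the tail gives a curve in $P$ that meets the terminal among its first $k$ vertices. Deleted edges do not interfere: their ends are free by~(i), so they are not incident with a face at distance less than $k$ from the corner.
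\end{proof}

An edge is \emph{settled} in a $K$-division if it lies in no part, in an atom, or in a part without non-trivial $K$-links. We never divide an atom any further.

\begin{lemma}\label{settle}
Let $K$ be active in a triangle $P$. Any finite set of edges, each with a free end, is settled in some $K$-division.
\end{lemma}

\begin{proof}
We first settle one edge $e$ at a terminal $p$ of a $K$-link, by induction on the degree of $p$ in the part containing $e$. We may assume that $P$ is prime and has a non-trivial $K$-link. If $p$ is adjacent to a terminal, Lemma~\ref{prime}(ii) settles $e$ or lowers the degree. So let $pv$ be an edge next to a stub $\sigma$ in the rotation at $p$, where $v$ is inner. Let $a$ be the gap beside $\sigma$ whose face contains this angle, and let $r$ be its region.

After each operation we pass to the prime part containing $pv$, the \emph{current} part. We are done, by the above and by induction, as soon as in the current part $v$ is a terminal, $p$ has lost an edge, or no non-trivial $K$-link is left. Suppose that this never happens. Then the same angle at $p$ always contains a stub, and we keep the names $\sigma$, $a$ and $r$.

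\medskip
\noindent\textbf{Case 1.} \emph{At some stage the current part has two corners.}

If the link of $p$ is non-trivial, put $\ell_2$ in $a$ and choose the other marks so that this link is the first of leg $3$. Push it towards $v$. Then $p$ lies outside $\gamma$ and its neighbour $v$ does not. So $v$ lies on $\gamma$ and becomes a terminal.

If the link of $p$ is trivial, then it bounds a corner, and the next link is a non-trivial $K$-link. Put $\ell_1$ in that corner and $\ell_2$ in $a$, and push the next link towards $v$. Then $v$ lies on $\gamma$ or in the inside part, all of whose links are trivial. Each outcome contradicts our assumption.

\medskip
\noindent\textbf{Case 2.} \emph{The current part always has three corners.}

Let $\sigma$ lie on the arc $\ell_1\ell_2$. We shall never push a link to this arc and then continue in the outside part. So $\sigma$ stays on this arc, and the number of stubs on it changes only through discards.

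If the centre is not $r$, push the first link of the leg containing $r$. This is a non-trivial $K$-link, because it lies between the centre and $r$. The vertex $p$ is a terminal of that leg, so $pv$ stays in the outside part. Repeating this, we make $r$ the centre. Now $a$ is the central gap of $\ell_1\ell_2$.

We describe a \emph{round}. It ends with $r$ as the centre again, and with leg $3$ consisting of one trivial link, at a vertex $u$ that was inner when the round began.

If the first link of leg $3$ is a non-trivial $K$-link, push it towards $v$. As $v$ does not become a terminal, it lies in the inside part, and the round ends with $u=t$.

Otherwise the first link of leg $1$ or $2$ is a non-trivial $K$-link. Push such a link, choosing the link of $p$ if that is non-trivial. With this choice $pv$ stays in the outside part. If the link of $p$ is trivial, the same is true, because the inside part then has no non-trivial $K$-link. Move the centre back to $r$ by a second push. The first link of leg $3$ is now a piece of the link pushed first, and contains neither of its old terminals. If it is trivial, the round is complete. If not, push it towards $v$ as before.

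At the end of a round, follow the boundary from $\ell_1$ through $u$ to $\ell_2$. This curve has length $k_1+k_2+1$ and has $v$ inside. Reinserting discarded terminals, we obtain a curve in the family $\mathcal C$ of the part with which Case~2 began. (It cannot pass through both copies of a split vertex, as we could then shorten it and contradict $(\dagger)$.) By Lemma~\ref{push}(i) there are only finitely many possibilities for $u$. But every round turns a new such vertex into a terminal, a contradiction. So $e$ can be settled.

\medskip
For the general statement, join a free end of each given edge to a terminal of $K$ by a path of free vertices. Settle the edges of these paths in order, and then the given edges. When we come to an edge $uw$, the free vertex $u$ is a terminal of $K$ or an end of a settled edge. So $u$ is a node, or an inner vertex of a part without non-trivial $K$-links. In the second case $uw$ is settled already. In the first, every copy of $u$ is a terminal of a $K$-link by Lemma~\ref{reach}(ii), and the argument above applies.
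\end{proof}

\section{Separating two colours}

In this section the links of a triangle are coloured with two colours. Links of parts inherit the colour of the link they come from. A triangle is \emph{mixed} if it has non-trivial links of both colours. Our aim is a division without mixed parts.

A \emph{colour component} is a maximal subtree of $T$ whose links have the same colour. A prime triangle is \emph{simple} if it has at most two colour components and, in case it has two colour components and three corners, they meet at the centre. In a simple mixed triangle either colour may be taken as the active set, and at least one colour then forms a single tail.

\begin{lemma}\label{simple}
Every coloured triangle has a division into simple triangles.
\end{lemma}

\begin{proof}
We may assume that $P$ is prime, and use induction on the number $b\ge2$ of colour components. If $P$ has three corners, then two links at the centre lie in a common component $K_0$. Suppose that $K_0$ contains two entire legs. Push the first link of the third leg as long as it belongs to $K_0$, passing to prime parts each time. The parts split off have only one colour or only two corners, and the number of components does not grow. For $b=2$ this proves the lemma, by a $K_0$-division.

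Now let $b\ge3$. Consider an active component $K$ with two tails that are attached at different regions. In some linkage, let $Q$ be the path of a $K$-link between these regions. Its vertices are free, and it separates the reaches of the two tails. Settle all edges incident with $Q$.

A part that has a non-trivial $K$-link and is not an atom now avoids $Q$. Being connected, it misses one of the two tails by Lemma~\ref{reach}(ii). In a part without non-trivial $K$-links, all tails present are attached at one region, so their first colour components merge. Thus, if all tails of $K$ are attached at different regions, every part has fewer than $b$ components.

This applies if $P$ has two corners, with $K$ an interior component. It also applies to $K_0$ if that has at least two tails. By the first paragraph, the only case left is that $K_0$ consists precisely of legs $1$ and $2$. Let $K$ be the next component. Its tails are these two legs and the rest $R$ of leg $3$, and we choose $Q$ to separate $R$ from the other two. Then every part has fewer than $b$ components, or has three components and misses $R$. In the latter case its $K$-links have two tails attached at different regions, and one more application leaves at most two components.
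\end{proof}

We say that a triangle \emph{contains} an end of $G$ if it contains all holes of sufficiently high level around that end.

\begin{lemma}\label{oneend}
For every end $\omega$, every simple triangle has a division in which no mixed part contains $\omega$.
\end{lemma}

\begin{proof}
We may assume that the triangle is mixed and contains $\omega$. Fix a linkage, and let $C$ be the graph in a hole around $\omega$ that avoids it. Take a shortest path from $C$ to the linkage, and let $K$ be the colour of the path on which it ends. By Lemma~\ref{reach}(i), with $K$ active, all vertices of $C$ are free. Settle the finitely many edges leaving $C$. A mixed part contains none of them, is connected, and has a terminal in a reach. So it avoids $C$.
\end{proof}

The next two lemmas correspond to the two kinds of tame ends.

\begin{lemma}\label{faces}
Every simple triangle $P$ with finitely many infinite faces has a division without mixed parts.
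\end{lemma}

\begin{proof}
Let $P$ be mixed, and choose the active colour $K$ so that the other colour is a single tail. Let $\ell$ be its corner, $k$ its length and $X$ its reach. Call a face \emph{near} if its distance from $\ell$ is less than $k$.

Choose levels $m_0<\dots<m_k$ as follows. Each hole of level $m_0$ in $P$ meets at most one infinite face, and no finite face meets both the boundary of a hole of level $m_i$ and a hole of level $m_{i+1}$. Suppose that a hole of level $m_k$ meets $X$. Then a curve from $\ell$ crosses the boundaries of $k+1$ nested holes within at most $k$ near faces, so one of these faces is infinite.

Consequently, a hole of level $m_k$ that meets an infinite face which is not near avoids $X$. Its vertices are thus all free or all not free. Settle all edges leaving those of these holes that are free. Mixed parts avoid these holes, and near faces have no free vertices. So each mixed part contains only finitely many free vertices that lie on infinite faces of $P$. As in the first paragraph of the proof of Lemma~\ref{simple}, continue the $K$-division until all parts are simple.

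Let $P'$ be a mixed part, and make the other colour active in $P'$. Let $X'$ be the union of the reaches of the tails, which now consist of $K$-links. Given a linkage of $P'$, a shortest path from a vertex of $X'$ to it ends on the path of a $K$-link. Extending the linkage to $P$, we see from Lemma~\ref{reach}(i) that all vertices of $X'$ are free in $P$. Every infinite face of $P'$ shares infinitely many vertices with an infinite face of $P$. So all faces that define $X'$ are finite, and hence $X'$ is finite.

Now settle all edges between $X'$ and the free vertices of $P'$. A mixed part would contain a path from a free terminal to a terminal in $X'$, and so one of these edges. Hence no part is mixed.
\end{proof}

\begin{lemma}\label{high}
Let $P$ be a simple triangle in which every non-empty connected set of inner vertices has at least six neighbours or is a single vertex with five neighbours. Then $P$ has a division without mixed parts.
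\end{lemma}

\begin{proof}
Let $P$ be mixed. We first explain how to treat one colour on its own. Let $(A,B)$ be a partition of $V(H)$ with a finite cut, where $A$ contains the terminals of one colour and $B$ those of the other. Suppose that $H[B]$ contains a linkage for its colour, and that every vertex of $A$ is joined within $A$ to a terminal.

Take a finite forest in $H[A]$ joining the ends of the cut edges to terminals, and delete the rest of $A$. Contract this forest, together with the stubs of $A$ and the boundary arc on which they end, to a vertex $o$. Give $o$ a trivial link. The colour of $B$ has at most two corners, so the result is a triangle. With all links active, settle the edges at $o$. Then $o$ occurs only in leftovers.

Let $Z$ be the set of inner vertices of the leftovers. A component of $H[Z]$ has at most three neighbours in the new triangle, but at least five in $H$. So $o$ is one of these neighbours. Dropping the leftovers, we are left with parts of one colour that cover $B\setminus Z$ apart from some nodes. Moreover:
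\begin{enumerate}[(1)]
\item Every vertex of $B\setminus Z$ with a neighbour in $A\cup Z$ is a node.
\item Every component of $H[Z]$ has a neighbour in $A$ and at most two neighbours in $B\setminus Z$.
\item The graph $H[B\setminus Z]$ contains a linkage for its colour, and each of its vertices is joined within it to a terminal of $P$.
\end{enumerate}
We call this \emph{treating $B$ with remainder $Z$}. We shall treat one side, hand its remainder to the other side, and show that nothing remains there.

\medskip
Choose a colour that forms a single tail, and picture it at the top. Let $\ell$ be its corner, $k$ its length and $X$ its reach, and define near faces as before. Let $f,f'$ be the two gaps between stubs of different colours. Fix a linkage. Call an $f$--$f'$ curve \emph{admissible} if it uses no near face and avoids the bottom paths of this linkage. Following the lowest top path, through its vertices and just below its edges, gives such a curve.

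Let $\gamma$ be a shortest admissible curve, and subject to this let the set of edges above it be minimal. This choice is possible by Lemma~\ref{finite}(i). Let $v_1,\dots,v_d$ be the vertices of $\gamma$ in order.

A curve from $\ell$ cannot meet $\gamma$ before its $k$-th vertex, since $\gamma$ uses no near face. So every vertex of $X$ lies on or above $\gamma$. Let $A_0$ consist of $X$ and all vertices strictly above $\gamma$. The near faces are also faces of $H[A_0]$, so by Lemma~\ref{criterion} this graph contains a linkage for the top colour. Let $A$ be the union of its components that contain terminals, and let $B=V(H)\setminus A$. The bottom paths lie in $B$.

Treat $B$, with remainder $Z$, and put $A'=A\cup Z$ and $B'=B\setminus Z$. By~(3) we can now treat $A'$. If its remainder is empty, then by~(1) the parts obtained on the two sides form the required division of $P$.

So suppose that $U$ is a component of the remainder of $A'$. It has at most two neighbours in $A'$. If $U\subseteq Z$, then it also has at most two neighbours in $B'$, by~(2). This is impossible, so $H[U\cap A]$ has a component $U_0$.

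There is a linkage whose top paths lie in $A'\setminus U$ and whose bottom paths lie in $B'$. The set $U$ has a neighbour in $B'$, which is joined within $B'$ to a bottom terminal. Hence $U$ avoids $X$ by Lemma~\ref{reach}(i). In particular, $U_0$ lies strictly above $\gamma$ and is incident with no near face. Its neighbours strictly above $\gamma$ belong to $A\setminus U$, so there are at most two of them. All its other neighbours lie on $\gamma$. Let $v_i$ be the first and $v_j$ the last of these.

If $U_0$ is a single vertex $u$, then $j-i\ge2$. Replace the segment of $\gamma$ between $v_i$ and $v_j$ by a curve through $u$ that runs just above the edges $v_iu$ and $uv_j$. Otherwise $U_0$ has at least six neighbours, so $j-i\ge3$. In this case replace the segment by a curve along the upper boundary of $U_0$ and its incident edges. Between $v_i$ and $v_j$, this curve passes only through neighbours of $U_0$ strictly above $\gamma$, and so through at most two vertices.

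In both cases the new curve is admissible and no longer than $\gamma$, and the edges above it form a proper subset of those above $\gamma$. This contradicts the choice of $\gamma$.
\end{proof}

\section{Constructing the Hamilton circle}

We start from a triangle $P_0$ that covers all of $G$. Pick an edge $z_1z_2$. Let $xz_1z_2$ be a path on the boundary of one of its two faces, and let $z_1z_2y$ be a path on the boundary of the other. Then $x\ne y$, since otherwise these vertices would form a separating $3$-cycle.

Cut the sphere open along a short arc that crosses the three edges of $xz_1z_2y$ and nothing else. Their halves become six stubs. Pair the two stubs at $z_1$, the two at $z_2$, and those at $x$ and $y$. Since $G-\{z_1,z_2\}$ is connected, this gives a triangle $P_0$.

In any division of $P_0$, the non-trivial links and the three initial edges form a cycle on the set of nodes. There are at least four nodes, and $G$ is $4$-connected. So by Lemma~\ref{prime}(i), no leftover in such a division has an inner vertex.

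\begin{lemma}\label{unmixed}
Suppose that all but countably many ends of $G$ are tame. Then every part of a division of $P_0$, coloured in any way with two colours, has a division without mixed parts.
\end{lemma}

\begin{proof}
Call a set $W$ of ends \emph{avoidable} if every such coloured part has a division in which no mixed part contains an end in $W$. Finite unions of avoidable sets are avoidable. By Lemmas~\ref{simple} and~\ref{oneend}, single ends are avoidable.

Let $\omega$ be tame, as witnessed by $C$. We show that the set of ends living in $C$ is avoidable. With all links active, settle the edges leaving $C$. Every part containing one of these ends then lies within $C$. Divide these parts into simple ones. If $C$ satisfies~(b), apply Lemma~\ref{high}. If it satisfies~(a), apply Lemma~\ref{faces}; this is possible because all but finitely many faces of a part are faces of $G$ inside holes.

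Let $E$ be the set of ends that have no avoidable neighbourhood. It is closed, and we have just seen that it is countable. If it is non-empty, then by Baire's theorem it has an isolated point $\omega$. Choose a compact neighbourhood $W$ of $\omega$ with $W\cap E=\{\omega\}$. Given a coloured part, divide it so that no mixed part contains $\omega$. The ends in $W$ that are still contained in mixed parts form a compact set disjoint from $E$. This set is covered by finitely many avoidable sets, so a further division avoids it too. Thus $W$ is avoidable, contrary to $\omega\in E$.

So $E$ is empty, and by compactness the whole end space is avoidable. We can therefore divide our part so that all mixed parts are finite. Settling all their edges, with all links active, leaves only atoms and leftovers, and these are not mixed.
\end{proof}

We can now prove our main result, which we state again.

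\begin{restated}
A locally finite $4$-connected planar graph is Hamiltonian if all but countably many of its ends are tame.
\end{restated}

\begin{proof}
By Tutte's theorem we may assume that $G$ is infinite. Enumerate its edges. We construct a sequence of divisions of $P_0$ into prime parts, each refining the previous one. At any time, let $Z$ denote the cycle formed by the non-trivial links and the three initial edges. Call an edge of $G$ \emph{chosen} if it is initial or the edge of an atom. Chosen edges are edges of $Z$ and stay chosen.

In step $n$, first settle the $n$-th edge of $G$ in its part, if it lies in one, with all links active. Then consider in turn each pair $e,e'$ of edges that are chosen at this moment. Colour the two paths of $Z-e-e'$ differently, and use Lemma~\ref{unmixed} to divide all parts so that none is mixed.

Let $F$ be the set of all edges that are ever chosen. We check the assumptions of Lemma~\ref{KLT}.

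Once all edges at a vertex $u$ are settled, $u$ is a node, because leftovers have no inner vertices. A part with a non-trivial link at $u$ contains an edge at $u$, and so is an atom. Hence both edges of $Z$ at $u$ are chosen, and $F$ is a $2$-factor.

Given a finite cut, go to a stage at which all its edges are settled and both its sides contain nodes. The terminals of a non-trivial link outside the atoms are joined by a path in their part, and that part contains no edge of the cut. So $Z$ crosses the cut precisely in the edges of $F$ that belong to it. Their number is therefore positive and even.

Finally, let $e,e'\in F$ be distinct, and consider the division just after this pair was treated. Give each node the colour of its path in $Z-e-e'$. Every part with an inner vertex has non-trivial links of exactly one colour, and we give this colour to its inner vertices. Every edge between the two colour classes is incident with a node, so these edges form a finite cut. It contains $e$ and $e'$.

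Any other edge of $F$ is initial, or arises by subdividing a non-trivial link of one of the present parts. In the second case each of its ends is a terminal of that link or an inner vertex of that part. In both cases its ends have the same colour. So the cut meets $F$ precisely in $\{e,e'\}$, and the closure of $F$ is a Hamilton circle.
\end{proof}

\begin{remark}
The assumption on the ends is used only in Lemma~\ref{unmixed}. So Conjecture~\ref{conj} would follow if the conclusion of Lemma~\ref{high} held whenever every non-empty set of inner vertices has at least four neighbours. For $5$-connected graphs our proof of that lemma fails in just one situation. The set $U_0$ may have more than one vertex and be attached to exactly three consecutive vertices of $\gamma$ and to two vertices above it. Passing above $U_0$ then makes the curve longer.
\end{remark}

\end{document}
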